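# The correlation between the Hubble constant and the deceleration parameter in fits to supernovae and Hubble parameter data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A comparison of seven dark energy models has suggested that a low Hubble constant $H_0$ goes together with a recent slowing down of the cosmic acceleration. We determine this correlation analytically, at the level of the Fisher matrix, for families of models with any number $n$ of shape parameters. Suppose that the supernova weight grows as $z^\alpha$ at low red-shift, with $\alpha>1/2$. In a joint fit with $H(z)$ data, the correlation coefficient of $H_0$ and $q_0$ tends to $-\sqrt{(\alpha+1)(\alpha+3)}/(\alpha+2)$ as $n$ grows, whatever the parametrization. The two-step fit gives the same limit if all $H(z)$ points lie inside the supernova range. If even one lies beyond it, the sign alternates as $(-1)^n$ for large $n$, and the error on $H_0$ grows exponentially. We also prove sign rules for finite samples at every order.

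## 1 Introduction

Type Ia supernovae (SN) showed in 1998 that the expansion of the Universe is accelerating [1]. The cause is unknown, and the data are usually analysed with dark energy models that have a few free parameters. Since the early- and late-time determinations of $H_0$ disagree [2], it matters how the inferred $H_0$ depends on that choice.

Panotopoulos and Rincón [3] studied this with a two-step fit. Supernovae fix $E(z)=H(z)/H_0$, and then measurements of $H(z)$, which we call chronometers, fix $H_0$. Their seven models gave values between $67.6$ and $81.8$ km/(s Mpc). They observed that the models with low $H_0$ show a recent slowing down of the acceleration, of the kind discussed in [4], and suggested a correlation between $H_0$ and the deceleration parameter $q$.

Related trends have been found since. Alestas et al. [5] obtained an approximately linear degeneracy between $H_0$ and a constant equation of state $w$. Lee et al. [6], the closest later work, found in mock fits of two-parameter equations of state that $H_0$ is anticorrelated with $w(0)$. Heisenberg et al. [7] derived the linear response of the CMB value of $H_0$ to deformations of $H(z)$. The dependence of fits on the expansion variable and on the order has been studied in [8–10]. We know of no result that fixes the sign or the strength of the correlation for a general family of models.

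Here we obtain both. Theorem 1 gives sign rules for finite samples. Theorem 2 gives the asymptotic covariance matrix of $H_0$, $q_0$ and all higher derivatives of $H$. It shows that the correlation proposed in [3] holds with a universal strength in a joint fit, and it locates the point at which the two-step fit loses this property.

Our zero counting comes from the theory of Chebyshev systems [11]. For pure polynomials, the limit in Lemma 3 is a form of the known hard-edge universality of orthogonal polynomials [12], and we borrow the idea of localization from that subject. The functions that arise from dark energy models are not polynomials, so we give a direct proof.

Section 2 defines the models, section 3 contains the results and their proofs, and section 4 concludes.

## 2 The dark energy models

In a flat Friedmann-Robertson-Walker universe put
$$
s=\ln(1+z),\qquad D=\int_0^z\frac{d\tilde z}{H},\qquad q=-1+\frac{d\ln H}{ds}.
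$$
Let $x=z+O(z^2)$ be a smooth expansion variable with $dx/dz>0$, and let $[0,X]$ contain all the data. A prime denotes $d/dx$, a dot denotes $d/ds$, and $\mathcal P_n$ is the space of polynomials in $x$ of degree at most $n$.

We work to first order about a smooth reference history. The changes $u=\delta\ln H$ and $f=\delta\ln D$ determine each other:
$$
f=-\frac1D\int_0^x uD'\,d\tilde x,\qquad u=-\frac{(Df)'}{D'},\qquad \delta q=\frac{u'}{s'}.\tag{1}
$$
Let $\theta_i=d^i\ln H/ds^i$ at $z=0$. Thus $\theta_0=\ln H_0$, $\theta_1=1+q_0$ and $\theta_2=(dq/dz)_0$, and a recent slowing down means $\theta_2<0$. Since $D/D'=x+O(x^2)$,
$$
\delta\theta_i=-(i+1)f^{(i)}(0)+\text{a fixed combination of lower derivatives of } f \text{ at } 0.\tag{2}
$$
In particular $\delta\theta_0=-f(0)$, and $Q(f):=\delta q_0=-2f'(0)$.

A model with free $H_0$ and $n$ shape parameters allows an $(n+1)$-dimensional space $U_n$ of functions $u$. We write $V_n$ for the corresponding space of functions $f$. Both contain the constants.

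**Definition.** A family of models is *regular* if there are smooth positive functions $\omega_1,\omega_2,\dots$ on $[0,X]$, with $\omega_i=1$ for $i>r$, such that
$$
U_n=\{u:L_{n+1}u=0\},\qquad L_0u=u,\qquad L_iu=(L_{i-1}u)'/\omega_i .
$$
For $n\ge r$ this says that $L_ru\in\mathcal P_{n-r}$. Note that $\delta q$ has the sign of $L_1u$.

The following families are regular.

- **(A) Polynomial $\ln H$.** For degree $n$ and any reference history, take all $\omega_i=1$.

- **(B) Polynomial $q$.** For degree $n-1$ and any reference history, take $r=1$ and $\omega_1=s'$.

- **(C) Matter and dark energy with polynomial $w$.** Here $\Omega_m$ is free, $\delta w\in\mathcal P_{n-2}$, and the reference has constant $w<0$. The cases $n=1,2$ are $\Lambda$CDM and $w$CDM. For $n=3$, $x=z$ gives the linear ansatz and $x=z/(1+z)$ the Linder (CPL) ansatz [13].

To check (C), let $\Omega_m(s)$ and $\Omega_X(s)$ be the fractional densities. With free constants $A$ and $B$,
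$$
2u=\Omega_mA+\Omega_X\Big(B+3\int_0^s\delta w\,d\tilde s\Big).\tag{3}
$$
Using $\Omega_m+\Omega_X=1$ and $\dot\Omega_X=3w\Omega_X\Omega_m$, we find
$$
\Omega_m\frac{d}{ds}\Big(\frac{\dot u}{\Omega_X\Omega_m}\Big)=\frac32\,(\delta\dot w+3w\,\delta w).
$$
So we take $r=2$, $\omega_1=\Omega_X\Omega_ms'$ and $\omega_2=s'/\Omega_m$. It remains to see that $d/ds+3w$ is invertible on $\mathcal P_{n-2}$. For $x=s$, $x=z/(1+z)$ and $x=z$, its eigenvalues are respectively $3w$, $3w-k$ and $3w+k$, with $0\le k\le n-2$. The first two choices therefore always work. The third works at all orders if $3w$ is not an integer, and for $n\le4$ if $w=-1$.

## 3 Analytical results

### 3.1 The two fits

As in [3], the errors are independent. Supernovae at positive $x$, with errors $\sigma$ in $\ln D$, define a weight $\nu$ that gives mass $\sigma^{-2}$ to each of them. We also allow a continuous weight. Let $[b_0,b]$ be the smallest interval containing the support of $\nu$. Inner products and norms without a subscript are those of $L^2(\nu)$.

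The chronometers lie at $0<x_1<\dots<x_J$ and have relative errors $\varepsilon_j$. Put $\pi_j=\varepsilon_j^{-2}/\sum_l\varepsilon_l^{-2}$.

**Two-step fit.** The first step projects the supernova residuals orthogonally onto $V_n$. The constants absorb the unknown absolute magnitude. Let $e_0,e_1,\dots$ be orthonormal, with $e_k\in V_k$. A linear functional $\ell$ of the fit then has variance
$$
\|\ell\|_n^2=\sum_{k\le n}\ell(e_k)^2=\max_{f\in V_n,\ \|f\|=1}\ell(f)^2 .
$$

The second step gives
$$
H_0=\frac{\sum_j H_jE_j/\sigma_{H,j}^2}{\sum_j E_j^2/\sigma_{H,j}^2},
$$
where $H_j\pm\sigma_{H,j}$ are the measurements and $E_j=E(x_j)$. Since $\delta\ln E=u-u(0)$, the supernova fit changes $\ln H_0$ by
$$
h(f)=-\sum_j\pi_j\,[u(x_j)-u(0)].\tag{4}
$$
The chronometer noise adds an independent term whose variance does not depend on $n$. Hence
$$
C_n:=\operatorname{Cov}(\ln H_0,q_0)=h(k_n),\qquad k_n=\sum_{k\le n}Q(e_k)\,e_k .
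$$
The function $k_n$ satisfies $\langle k_n,\phi\rangle=Q(\phi)$ for all $\phi\in V_n$.

When the $n$-th parameter is added to a model, the best fit moves along $e_n$. Whatever the residuals are, the shifts obey
$$
S_n:=\frac{\Delta\ln H_0}{\Delta q_0}=\frac{h(e_n)}{Q(e_n)} .
$$
So $C_n$ describes the scatter within one model, and $S_n$ the comparison between successive models.

**Joint fit.** Both data sets are fitted together, with a free offset $M$. The Fisher form is
$$
I(f,M)=\|f+M\|^2+\sum_j u(x_j)^2/\varepsilon_j^2,
$$
and the variance of $\ell$ is the maximum of $\ell(f)^2$ on $I\le1$.

### 3.2 Finite samples and finite orders

**Theorem 1.** *Consider the two-step fit of a regular family, and let the support of $\nu$ contain at least $n+1$ positive points. Then $Q(e_n)\neq0$, and the following hold.*

1. *A nonzero shift $\Delta q$ from order $n-1$ to order $n$ has exactly $n-1$ zeros, all simple and in $(0,b)$. Beyond the last supernova it has the sign of $(-1)^{n-1}\Delta q_0$.*
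2. *$C_n$ and $S_n$ are negative if $n=1$, or if all $x_j\le b_0$, or if $n$ is odd and no chronometer lies in $(b_0,b)$.*
3. *For even $n$, both increase strictly when a chronometer beyond $b$ is moved outwards at fixed weights. For family (A) both are positive if all $x_j\ge2b$.*

We count zeros with multiplicity.

**Lemma 1.** *If $u\in U_m$ and $i\le m$, then $L_iu$ vanishes identically or has at most $m-i$ zeros in $[0,X]$. A nonzero $f\in V_m$ has at most $m$ zeros in $(0,X]$, and at most $m-1$ if $m\ge1$ and $Q(f)=0$.*

*Proof.* If $L_iu$ has more than $m-i$ zeros, then each of $L_iu,\dots,L_mu$ has a zero by Rolle's theorem. The last is constant, so it vanishes. Going backwards, they all vanish.

Now let $f$ have $k$ zeros in $(0,X]$. The function $Df$ also vanishes at $0$. By (1) and Rolle's theorem, $u$ has at least $k$ zeros in $(0,X]$, and $L_1u$ has at least $k-1$. If $Q(f)=0$, then $L_1u$ has a further zero at $0$. The bounds follow unless $L_1u\equiv0$, in which case $f$ is a nonzero constant. ∎

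*Proof of Theorem 1.* Let $f$ be $e_n$ or $k_n$. Note that $k_n\ne0$, because $Q$ does not vanish on $V_1$.

Suppose that $f$ changes sign at only $m\le n-1$ points of $(b_0,b)$. Choose a nonzero $\phi$ that vanishes at these points. For $f=e_n$ take $\phi\in V_m$, and for $f=k_n$ take $\phi\in V_{m+1}$ with $Q(\phi)=0$. In both cases $\langle f,\phi\rangle=0$.

By Lemma 1 these zeros of $\phi$ are simple, and it has no others in $(0,X]$. So $f\phi$ keeps one sign on $[b_0,b]$ and vanishes at no more than $n$ positive points. This contradicts $\langle f,\phi\rangle=0$.

Thus $f$ has $n$ zeros $t_1<\dots<t_n$ in $(b_0,b)$. By Rolle's theorem $u$ has zeros $\xi_i$ with
$$
0<\xi_1<t_1<\xi_2<\dots<\xi_n<t_n .
$$
Likewise $L_iu$ has $n-i$ zeros that interlace those of $L_{i-1}u$. By Lemma 1 all these zeros are simple and there are no others. In particular $L_1u\ne0$ on $[0,\xi_1]$, so $Q(f)\neq0$.

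We have $Q(k_n)=\|k_n\|^2>0$, and we choose the sign of $e_n$ so that $Q(e_n)>0$. Then $u$ increases on $[0,\xi_1]$, so $u(0)<0$. After its $n$ sign changes, $u$ has the sign $(-1)^{n-1}$. Beyond its last zero, $L_{i-1}u$ has the sign of $L_iu$. Therefore
$$
(-1)^{n-1}L_iu>0\quad\text{on }[b,X],\qquad 0\le i\le n.\tag{5}
$$
This proves part 1.

For $n=1$, $u$ increases everywhere. For $n\ge2$ we have $u>u(0)$ on $(0,\xi_2)$, which contains $(0,b_0]$. For odd $n$ we also have $u>0>u(0)$ on $[b,X]$. Part 2 now follows from (4).

For even $n$, $u$ decreases on $[b,X]$ by (5), which gives the first claim of part 3. In family (A), $u(x)/u(0)=\prod_i(1-x/\xi_i)$. For $x\ge2b$ each factor is less than $-1$, so $u(x)<u(0)$. This gives the second claim. ∎

**A solvable example.** The alternation can set in at the lowest orders even when the two samples overlap. Take family (A) about $H=H_0(1+z)$ with $x=s$, so that $u=-(xf)'$. Let $d\nu\propto x^\alpha e^{-x/x_*}dx$ on $(0,\infty)$. Let the chronometer weights have the same distribution, with $x_*$ replaced by $Rx_*$.

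Then $e_n$ is proportional to the Laguerre polynomial
$$
f=\sum_k\binom nk\frac{(-x/x_*)^k}{(\alpha+1)_k},
$$
where $(\cdot)_k$ is the rising factorial. The chronometer average of $(x/x_*)^k$ is $(\alpha+1)_kR^k$. So the average of $(xf)'$ is $\frac{d}{dR}[R(1-R)^n]$, and
$$
S_n=\frac{(\alpha+1)x_*}{2n}\Big[(1-R)^{n-1}\big(1-(n+1)R\big)-1\Big].\tag{6}
$$
For $0<R\le1$ this is negative at every order. For $R\ge2$ it has the sign $(-1)^n$ at every order.

### 3.3 High orders

We now describe a dense sample by
$$
d\nu=x^\alpha g(x)\,dx\quad\text{on }[0,b],\qquad \alpha>\tfrac12,
$$
with $g$ continuous and positive. A sample that is volume limited at low red-shift has $\alpha=2$ if its scatter is constant. It has $\alpha=4$ if the scatter is dominated by independent peculiar velocities. For $y\ge b$ put $G(y)=\operatorname{arccosh}(2y/b-1)$.

**Theorem 2.** *Fix a regular family, the weight $\nu$ and the chronometers, and let $n\to\infty$.*

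*(a) In the joint fit with $x_1<b$, and in the two-step fit with $x_J<b$, for all fixed $i,l\ge0$,*
$$
\operatorname{Cov}(\theta_i,\theta_l)\sim\frac{(-1)^{i+l}(i+1)(l+1)\,(n^2/b)^{\alpha+i+l+1}}{g(0)\,\Gamma(\alpha+i+1)\,\Gamma(\alpha+l+1)\,(\alpha+i+l+1)} .\tag{7}
$$
*In particular*
$$
\operatorname{Corr}(H_0,q_0)\to-\frac{\sqrt{(\alpha+1)(\alpha+3)}}{\alpha+2},\qquad
\operatorname{Corr}(H_0,\theta_2)\to\frac{\sqrt{(\alpha+1)(\alpha+5)}}{\alpha+3}.\tag{8}
$$

*(b) In the two-step fit with $x_J>b$, both $C_n$ and $S_n$ have the sign $(-1)^n$ for all large $n$. Moreover $\operatorname{Corr}(H_0,q_0)\to0$, and the standard deviation of $\ln H_0$ is $e^{nG(x_J)+o(n)}$.*

We use four classical facts [14], where $P\in\mathcal P_n$ and the intervals are fixed.

- **Markov and Nikolskii.** Each $C^k$ norm of $P$ on an interval is at most a power of $n$ times its maximum there. On $[0,b]$ the maximum may be replaced by $\|P\|$.
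- **Bernstein and Nikolskii.** At a fixed $y\in(0,b)$, $|P(y)|+|P'(y)|\le Cn^{3/2}\|P\|$.
- **Chebyshev.** For $y>b$, $|P(y)|\le e^{nG(y)}\max_{[0,b]}|P|$.
- **Jackson.** The Chebyshev series of a smooth function converges in each $C^k$ norm faster than any power of the degree.

Call a sequence $(F_n)$ of smooth functions on an interval *negligible* if each of its $C^k$ norms decays faster than any power of $n$. Say that it has *type $\tau$* if two conditions hold. First, each $C^k$ norm grows at most like a power of $n$. Second, for every $\tau'>\tau$, it differs by a negligible sequence from polynomials of degree at most $\tau'n$.

Type and negligibility are both preserved by sums, differentiation, integration from $0$, and the average $F\mapsto\int_0^1F(tx)\,dt$. By Jackson's theorem they are also preserved by multiplication with a fixed smooth function. Since $x/D$ is smooth, both maps between $u$ and $f$ in (1) preserve them.

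**Lemma 2.** *On $[0,b]$:*

1. *If $f_n\in V_n$ and $\|f_n\|\le1$, then $(f_n)$ has type $1$.*
2. *If $(F_n)$ has type $\tau$ and $\tau_0>\tau$, there are $f_n\in V_{\lfloor\tau_0n\rfloor}$ with $f_n-F_n$ negligible.*

*Proof.* The function $u$ is recovered from $L_ru$ and its first $r$ Taylor coefficients at $0$ by integrations and multiplications with fixed smooth functions. Put
$$
N(f)=\max|L_ru|+\sum_{i<r}|u^{(i)}(0)| .
$$
This is a norm, and $N(f)\le C\|f\|_{C^{r+1}}$.

For part 1 we may assume $f_n\ne0$. Let $\phi_n=f_n/N(f_n)$. The corresponding functions $L_ru$ are bounded polynomials of degree at most $n$, so $(\phi_n)$ has type $1$. Approximate $\phi_n$ by polynomials of degree at most $2n$ and apply the Markov–Nikolskii inequality. This gives
$$
1=N(\phi_n)\le Cn^A\|\phi_n\|+o(1)
$$
for some $A$. Hence $N(f_n)=O(n^A)$, and $(f_n)$ has type $1$.

For part 2, form $L_ru$ from $F_n$. It has type $\tau$, so up to a negligible sequence it is a polynomial of degree at most $\lfloor\tau_0n\rfloor-r$. Replace it by that polynomial, keep the Taylor coefficients at $0$, and integrate. ∎

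Part 1 and the Bernstein–Nikolskii inequality show that, for fixed $y\in(0,b)$,
$$
|u(y)|\le Cn^{3/2}\|f\|\qquad(f\in V_n).\tag{9}
$$

For a fixed polynomial $\lambda(t)=\sum_i\lambda_it^i$, define
$$
\ell_n(f)=\sum_i(-1)^i\lambda_i\,(\alpha+1)_i\,n^{-2i}f^{(i)}(0),\qquad
\Phi(T)=\frac1{\Gamma(\alpha+1)^2}\int_0^Tt^\alpha\lambda(t)^2dt .
$$

**Lemma 3.**

1. *If $Y\ge b$, $(F_n)$ has type $1$ on $[0,Y]$, and $\|F_n\|\le1$, then*
$$\limsup_{n\to\infty} n^{-2\alpha-2}\ell_n(F_n)^2\le\Phi(1/Y)/g(0).$$
2. *$n^{-2\alpha-2}\|\ell_n\|_n^2\to\Phi(1/b)/g(0)$.*

*Proof.* The orthonormal polynomials for $x^\alpha dx$ on $[0,Y]$ are the Jacobi polynomials [15]
$$
p_k(x)=\sqrt{\frac{2k+\alpha+1}{Y^{\alpha+1}}}\binom{k+\alpha}{k}\,{}_2F_1(-k,k+\alpha+1;\alpha+1;x/Y).
$$
Hence $p_k(0)^2\sim2k^{2\alpha+1}/(Y^{\alpha+1}\Gamma(\alpha+1)^2)$. For $k=O(n)$ we also have
$$
\ell_n(p_k)=p_k(0)\big[\lambda(k^2/Yn^2)+O(1/n)\big].
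$$
A Riemann sum in $t=k^2/(Yn^2)$ gives
$$
\max_{\deg P\le\tau n}\frac{\ell_n(P)^2}{\int_0^YP^2x^\alpha dx}=\sum_{k\le\tau n}\ell_n(p_k)^2=n^{2\alpha+2}\big[\Phi(\tau^2/Y)+o(1)\big].\tag{10}
$$

Fix $\epsilon>0$. Choose a smooth $\eta$ with $0\le\eta\le1$ that equals $1$ near $0$. Let its support lie below both $b$ and $x_1$, and be so small that $|g/g(0)-1|\le\epsilon$ on it. Multiplication by $\eta$ changes neither $\ell_n$ nor the type.

For part 1, we have $\int_0^Y(\eta F_n)^2x^\alpha dx\le1/[(1-\epsilon)g(0)]$. Approximate $\eta F_n$ by polynomials and apply (10) with $\tau>1$. Then let $\tau\to1$ and $\epsilon\to0$.

The upper bound in part 2 follows from part 1 and Lemma 2. For the lower bound take $\tau<\tau_0<1$. Let $P_n$ attain (10) for $Y=b$, with $\int_0^bP_n^2x^\alpha dx=1$. Lemma 2 gives $f_n\in V_{\lfloor\tau_0n\rfloor}$ with $f_n-\eta P_n$ negligible on $[0,b]$. Thus
$$
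\|f_n\|^2\le(1+\epsilon)g(0)+o(1),\qquad \ell_n(f_n)^2=n^{2\alpha+2}\big[\Phi(\tau^2/b)+o(1)\big].\tag{11}
$$
Let $\tau\to1$ and $\epsilon\to0$. ∎

The last lemma controls the models beyond the supernovae. Let $T_m$ be the Chebyshev polynomial. Define $v_m\in U_m$ by
$$
L_rv_m=T_{m-r}(2x/b-1),\qquad L_iv_m(b)=0\quad(i<r).
$$
On $[0,b]$ these functions are uniformly bounded, and their $C^k$ norms grow at most polynomially.

**Lemma 4.** *Fix $b<Y<y\le X$.*

1. *If $L_0u,\dots,L_ru$ are nonnegative on $[b,X]$ and $L_ru$ is nondecreasing there, then $u(y)\ge c\,L_ru(Y)$, with $c>0$ independent of $u$.*
2. *If $u_m\in U_m$ have polynomially bounded $C^r$ norms on $[0,b]$, then $|u_m(y)|\le e^{mG(y)+o(m)}$.*
3. *$v_m(y)=e^{mG(y)+o(m)}$.*

*Proof.* For part 1, iterate $L_{i-1}u(t)\ge\int_Y^t\omega_iL_iu\,dx$. For part 2, bound $L_ru_m$ by Chebyshev's inequality and integrate $r$ times from $b$. For part 3, the upper bound is part 2. Part 1 gives $v_m(y)\ge\frac c2e^{(m-r)G(Y)}$, and $Y$ may be taken arbitrarily close to $y$. ∎

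*Proof of Theorem 2(a), two-step fit.* Lemma 3 holds for every $\lambda$. Comparing the coefficients of $\lambda_i\lambda_l$ gives
$$
\operatorname{Cov}\big(f^{(i)}(0),f^{(l)}(0)\big)\sim\frac{(-1)^{i+l}(n^2/b)^{\alpha+i+l+1}}{g(0)\,\Gamma(\alpha+i+1)\,\Gamma(\alpha+l+1)\,(\alpha+i+l+1)}.\tag{12}
$$
So $f^{(i)}(0)$ has a standard deviation of order $n^{\alpha+2i+1}$, and the lower derivatives in (2) do not affect the leading term.

By (4) and (9), $h(f)$ differs from $-f(0)$ by a functional of norm $O(n^{3/2})$. This is $o(n^{\alpha+1})$ because $\alpha>1/2$. The chronometer noise is $O(1)$. Now (2) and (12) give (7).

*Proof of Theorem 2(a), joint fit.* It suffices to show that $\ell_n$ has the same asymptotic variance as in Lemma 3, since (12) and (7) then follow as before.

Let $I(f,M)\le1$ and put $F=f+M$, so that $\|F\|\le1$. The function that corresponds to $F$ under (1) is $u-M$. We have $|u(x_1)|\le\varepsilon_1$, so (9) gives $M=O(n^{3/2})$. Hence $\ell_n(f)=\ell_n(F)+o(n^{\alpha+1})$, which proves the upper bound.

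For the lower bound take $M=0$ and the functions $f_n$ of (11), with corresponding $u_n$. At the chronometers in $(0,b]$, $u_n$ is negligible by the choice of $\eta$. It remains to cancel $u_n$ at the chronometers $y_1<\dots<y_K$ beyond $b$, if there are any. By Lemma 4,
$$
|u_n(y_j)|\le e^{n\tau_0G(y_j)+o(n)}.
$$
Choose $\tau_0<\tau_1<\dots<\tau_K<1$, put $m_i=\lfloor\tau_in\rfloor$, and solve
$$
\sum_ic_i\,v_{m_i}(y_j)=u_n(y_j),\qquad j=1,\dots,K .
$$
The matrix entries are $e^{n\tau_iG(y_j)+o(n)}$. Both $\tau_i$ and $G(y_j)$ increase strictly. By the rearrangement inequality the diagonal term dominates the determinant, which is therefore $\exp[n\sum_i\tau_iG(y_i)+o(n)]$.

Each numerator in Cramer's rule has one $\tau_i$ replaced by $\tau_0$. Hence
$$
|c_i|\le e^{-n(\tau_1-\tau_0)G(y_1)+o(n)}.
$$
Subtracting $\sum_ic_iv_{m_i}$ from $u_n$ thus makes a negligible change on $[0,b]$, and the result vanishes at every $y_j$. So (11) holds with $I$ in place of $\|f_n\|^2$, which proves the lower bound. ∎

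*Proof of Theorem 2(b).* Let $f_n=k_n/\|k_n\|$. This function maximizes $Q$ on the unit sphere of $V_n$. We claim that, for each $y\in(b,X]$, $|u_n(y)|$ grows faster than any power of $n$.

Suppose instead that it is polynomially bounded along a subsequence, and take $Y\in(b,y)$. The polynomial $L_ru_n$ has all its zeros in $(0,b)$, so its modulus increases beyond $b$. By (5) and Lemma 4(1), it is polynomially bounded on $[b,Y]$. By Lemma 2 it is polynomially bounded on $[0,b]$, and so are the Taylor coefficients of $u_n$ at $0$.

Along the subsequence, $(f_n)$ therefore has type $1$ on the larger interval $[0,Y]$. Apply both parts of Lemma 3 with $\lambda(t)=t$, for which $\ell_n$ is a multiple of $Q$. They give $\Phi(1/b)\le\Phi(1/Y)$, which is false. This proves the claim.

Now
$$
C_n/\|k_n\|=u_n(0)-\sum_j\pi_ju_n(x_j).
$$
The term $u_n(0)$ and the terms with $x_j\le b$ are polynomially bounded. By (5), the values $u_n(x_j)$ with $x_j>b$ all have the sign $(-1)^{n-1}$, and by the claim they dominate. So $C_n$ has the sign $(-1)^n$ for large $n$. The same holds for $S_n$, because $S_nQ(e_n)^2=C_n-C_{n-1}$.

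Lemmas 2 and 4 give $\|h\|_n\le e^{nG(x_J)+o(n)}$. The test function $v_n$ is bounded on $[0,b]$ and positive beyond $b$, so it gives the matching lower bound.

Finally, fix $\tau<1$ and split $C_n=\sum_kh(e_k)Q(e_k)$ at $m=\lfloor\tau n\rfloor$. The Cauchy–Schwarz inequality gives
$$
|\operatorname{Corr}(H_0,q_0)|\le\frac{\|h\|_m}{\|h\|_n}+\Big(1-\frac{\|Q\|_m^2}{\|Q\|_n^2}\Big)^{1/2}.
$$
The first term tends to $0$. By (12), the second tends to $(1-\tau^{2\alpha+6})^{1/2}$. Let $\tau\to1$. ∎

**Further models.** When $x_J<b$, the proof of part (a) uses the family only through Lemma 2. The proof of that lemma works, by variation of parameters, for any linear differential operator $L$ with smooth coefficients and a nonvanishing leading coefficient. Its first part needs only that $U_n$ lie in a space $\{u:Lu\in\mathcal P_{n+\mathrm{const}}\}$. Its second part needs only that $U_n$ contain such a space, possibly for another $L$. Hence, for $x_J<b$, (7) also holds in two more cases.

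- **The Taylor expansion of $H$.** Here $Lu=Hu$.
- **Family (C) about an evolving reference.** Let the reference $w$ be a polynomial that is negative on $[0,b]$, with $x$ one of the three variables of section 2. Put $\zeta=\frac{d}{ds}(2u/\Omega_X)$. Setting $A=0$ in (3) shows that $U_n$ contains every $u$ with $\zeta\in\mathcal P_{n-2}$. For every $A$,
$$
w\dot\zeta-(\dot w-3w^2)\zeta=3\big[w\,\delta\dot w-(\dot w-3w^2)\,\delta w\big],
$$
which is a polynomial of degree at most $n+\mathrm{const}$.

### 3.4 Comparison with the seven models

Table 1 lists the values of $H_0$ from [3], together with the $q_0$ implied by the best-fit parameters given there. We used $q_0=\frac12+\frac32w(0)\Omega_X$ for the fluid models, $q_0=-1+3\Omega_m/(1+\Omega_m)$ for DGP, and $q_0=-1+1/p$ for the scalar-tensor model.

**Table 1.** The two-step fits of [3].

| Model | $n$ | $q_0$ | $H_0$ [km/(s Mpc)] |
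|---|---|---|---|
| $w$CDM | 2 | $-0.62$ | 73.68 |
| $\Lambda$CDM | 1 | $-0.60$ | 74.30 |
| DGP | 1 | $-0.56$ | 76.22 |
| Scalar-tensor | 1 | $-0.38$ | 81.76 |
| Interacting | 3 | $-0.58$ | 67.60 |
| Linear ansatz | 3 | $-0.34$ | 68.55 |
| Linder ansatz | 3 | $-0.29$ | 68.68 |

Among the first four models, $H_0$ increases with $q_0$. The three models with low $H_0$ are exactly those with $n=3$. Within family (C), the step from $\Lambda$CDM to $w$CDM has a positive slope. The steps from $w$CDM to the linear and the Linder ansatz have negative slopes.

This is the pattern $(-1)^n$ of Theorem 2(b) and of (6) with deep chronometers. Indeed, four of the nineteen chronometers in [3] lie beyond the last Union2 supernova, at $z=1.4$ [16]. The agreement is an illustration and not a deduction, since those fits are nonlinear and of low order, and their two samples overlap.

## 4 Conclusions

We have determined the correlation between the Hubble constant and the deceleration parameter for regular families of dark energy models. In a joint fit with at least one chronometer inside the supernova range, a low $H_0$ goes with a high $q_0$ and a negative $dq/dz$ at high orders, as suggested in [3]. The limiting correlation coefficients depend only on the low-red-shift exponent $\alpha$. For $H_0$ and $q_0$ the limit is $-\sqrt{15}/4\simeq-0.968$ when $\alpha=2$, and $-\sqrt{35}/6\simeq-0.986$ when $\alpha=4$.

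The two-step fit shares this limit when all chronometers lie inside the supernova range. A single chronometer beyond that range makes the sign alternate with the number of parameters. It also turns the growth of the error on $H_0$ from $n^{\alpha+1}$ into an exponential. Fitting the two data sets jointly removes both effects.

All these statements are of first order in the residuals and assume flatness and independent errors. Theorem 1 holds for finite samples. Theorem 2 concerns a continuous weight that extends to $z=0$, and we have not estimated its rate of convergence.

## References

1. A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).
2. Planck Collaboration, Astron. Astrophys. **641**, A6 (2020); A. G. Riess et al., Astrophys. J. Lett. **934**, L7 (2022).
3. G. Panotopoulos, Á. Rincón, *Model comparison using supernovae and Hubble parameter data*, arXiv:1904.12214.
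4. A. Shafieloo, V. Sahni, A. A. Starobinsky, Phys. Rev. D **80**, 101301 (2009).
5. G. Alestas, L. Kazantzidis, L. Perivolaropoulos, arXiv:2004.08363.
6. B.-H. Lee, W. Lee, E. Ó Colgáin, M. M. Sheikh-Jabbari, S. Thakur, arXiv:2202.03906.
7. L. Heisenberg, H. Villarrubia-Rojo, J. Zosso, arXiv:2201.11623 and arXiv:2202.01202.
8. C. Cattoën, M. Visser, arXiv:gr-qc/0703122.
9. S. Nesseris, Y. Akrami, G. D. Starkman, arXiv:2503.22529.
10. B. Popovic, M. Sullivan, arXiv:2602.12822.
11. S. Karlin, W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).
12. D. S. Lubinsky, Int. Math. Res. Not. **2008**, rnn099; T. Danka, arXiv:1605.04275.
13. M. Chevallier, D. Polarski, Int. J. Mod. Phys. D **10**, 213 (2001); E. V. Linder, Phys. Rev. Lett. **90**, 091301 (2003).
14. R. A. DeVore, G. G. Lorentz, *Constructive Approximation* (Springer, 1993); P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
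15. G. Szegő, *Orthogonal Polynomials*, 4th edn. (AMS, 1975).
16. R. Amanullah et al., Astrophys. J. **716**, 712 (2010).
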